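\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Bilinear identity}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Correlation Functions in $T\bar T$ Deformed CFTs\\[4pt]
to All Orders at Arbitrary Genus}
\vskip 1.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
For a general conformal field theory (CFT), explicit results on the $T\bar T$ deformation beyond genus one have been limited to first order in the coupling $\lambda$. We solve the deformation to all orders in $\lambda$ on every closed oriented piecewise flat surface, for the partition function and for correlation functions of any number of local operators. Once the marked points are allowed to carry dislocations, the flow closes on a finite-dimensional space of geometries. There it is a diffusion equation with constant coefficients, given by the inverse of the area form. The derivation assumes only general covariance and the point-split flow equation, and all counterterms sit at the marked points. At genus two we obtain an all-order sewing formula. We also give the first-order partition function of He and Li exactly in the sewing parameter.
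\end{abstract}
\end{titlepage}
\tableofcontents

\section{Introduction}\label{sec1}

The $T\bar T$ deformation \cite{Zam,SZ,CNST} is the flow
\begin{equation}\label{flow0}
\partial_\lambda S^\lambda=-\int d^2u\;O^\lambda_{T\bar T},
\end{equation}
where $O^\lambda_{T\bar T}$ is proportional to the determinant of the deformed stress tensor. We normalize it to equal $T\bar T$ in the CFT, and $d^2u$ is the area element. On a torus the flow is solved: the partition function obeys a diffusion equation in the periods \cite{Cardy18,DGH,DJ}, and Cardy has argued for a similar equation for one-point functions \cite{Cardy22}.

Less is known about other correlation functions. Low orders on the plane were computed in \cite{KLM}. Cardy \cite{Cardy19} found a flow equation on the plane which holds at all orders and determines the logarithmic divergences. It contains an open line integral of the deformed stress tensor, so it is not a closed equation for the correlator. Gravitational formulations have given the large-momentum behavior of two-point functions on the plane and the torus \cite{AB,Barel}, and the leading logarithms of two- and three-point functions on the plane \cite{HR}.

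At higher genus there is no smooth flat metric. Functional-integral definitions on curved surfaces have been proposed \cite{Tolley,MSS}, but as far as we know, explicit higher genus results for a general CFT stop at first order in $\lambda$. These include R\'enyi entropies \cite{CCH,AK} and the work closest to ours, that of He and Li \cite{HL}. They glued two flat tori along a circle by $z_1z_2=\epsilon$, integrated $T\bar T$ over the two flat pieces, and obtained the $O(\lambda)$ partition function and correlators as expansions in $|\epsilon|$. Their method uses the conformal Ward identity, which is lost at the next order. The simpler current-current deformations have recently been solved at higher genus \cite{Liu,Du}.

In this paper we remove the restrictions on the order in $\lambda$, on the genus and on the moduli. For any closed oriented surface which is flat apart from cone points, and any local insertions, we show that the renormalized amplitude is
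\begin{equation}\label{main}
\boxed{\;Z_\lambda=e^{\lambda\Delta}Z_0\Big|_{b=0},\qquad
\Delta=-\frac{\pi^2}{2}\,Q^{IJ}\frac{\partial}{\partial q^I}\frac{\partial}{\partial q^J}\;}
\end{equation}
The $q^I$ are finitely many linear moduli. They consist of the periods of the flat structure and of Burgers vectors $b$, which describe dislocations at the marked points. The constant matrix $Q^{IJ}$ is the inverse of the area form, and $Z_0$ is an ordinary CFT amplitude. The Burgers vectors are what makes the equation close, because Cardy's line integral becomes $\partial/\partial b$.

Several ingredients come from earlier work. That $\det T$ reduces to cycle and boundary terms is the idea of \cite{Cardy18,Cardy19}, where simply connected polygons are also discussed. Vielbeins with point sources of torsion appear in \cite{AB,Barel}. The Riemann bilinear identity, with an extra pair of cycles for each insertion, is used for $J\bar J$ in \cite{Liu}. The area form on the moduli space of cone metrics is due to Thurston and Veech \cite{Thurston,Veech}. Our new step is a bilinear identity for the stress tensor at finite coupling, including its contact terms. The remainder in this identity is local and is the same on every surface.

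Eq.~\eqref{main} is an identity of formal power series in $\lambda$. As in the derivations on the torus, we assume that the deformed theory exists order by order, with a covariant stress tensor and the flow \eqref{flow0}. These assumptions are stated as (A1) and (A2) below.

In Section~\ref{sec2} we set up the geometry and the Ward identity. In Section~\ref{sec3} we derive eq.~\eqref{main} and apply it to genus two partition functions. Section~\ref{sec4} treats correlation functions and contains checks at orders $\lambda$, $\lambda^2$ and $\lambda^4$. The proof of the bilinear identity and two CFT computations are in the appendices.

\section{Mathematical preparation}\label{sec2}

In this section we describe the surfaces, define the operator $\Delta$, and derive the Ward identity that replaces the conformal one.

\subsection{Sewing construction}\label{sec2.1}

Let $\Sigma$ be a closed, connected, oriented surface whose metric is flat apart from finitely many cone points. We mark $n\geq1$ points $p_i$, including all cone points and all operator insertions. The angle at $p_i$ is $2\pi m_i>0$.

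A flat complex coordinate $u$ is defined up to rotations and translations. Hence $\omega=du$ is a closed one-form with values in a flat unitary line bundle $E$, whose holonomy records the rotations. We also regard $E$ as an oriented real plane bundle, with indices $\mu,\nu$ and $A\wedge B=\ve_{\mu\nu}A^\mu B^\nu$. Around the marked points we fix disjoint discs
\begin{equation}
D_i=\{|w|<R\},\qquad \omega=d(w^{m_i}),\qquad \psi\equiv\frac{d\arg w}{2\pi}.
\end{equation}
The bundle $E$ has a nonzero parallel section on the punctured disc exactly when $m_i\in\mathbb Z$. We then call $p_i$ an \emph{integer point}. Every Riemann surface of genus $g\geq1$ occurs in this class, since we may take for $\omega$ a holomorphic differential. In that case $E$ is trivial.

Our main example is a sewing of two flat tori with periods $(A_a,B_a)$ and moduli $\tau_a=B_a/A_a$, $a=1,2$. Cut an $N$-gon out of each torus. The edge vectors are $e^{2\pi ik/N}l_k$ on the first torus and $e^{-2\pi ik/N}l_k$ on the second, where
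\begin{equation}\label{polygon}
l_k=\frac{2\pi}{N}\sum_{j\in\mathbb Z_N,\ j\neq\pm1}a_j\,e^{2\pi ijk/N},\qquad k\in\mathbb Z_N .
\end{equation}
Omitting $j=\pm1$ makes both polygons close, and they are regular when only $a_0$ is nonzero. Gluing corresponding edges gives a genus two surface with $N$ cone points, each with $m=1+2/N$. For $N=2$ the neck is a slit. For $N\to\infty$ the regular neck becomes the circular neck of \cite{HL}, with $z_1z_2=\epsilon=a_0^2$ on $|z_a|=\sqrt{|\epsilon|}$.

\subsection{Moduli and dislocations}\label{sec2.2}

Consider closed $E$-valued one-forms $\gamma$ on $\Sigma\setminus\{p_i\}$ such that
\begin{equation}
\gamma=b_i(\gamma)\,\psi\quad\text{on }D_i ,
\end{equation}
where $b_i(\gamma)$ is a parallel section. Thus $b_i=0$ unless $p_i$ is an integer point. Let $H$ be the space of these forms, modulo the forms $dF$ with $F$ a section of $E$ that vanishes on all the discs. The natural map $H\to H^1(\Sigma\setminus\{p_i\},E)$ is onto, because the forms $b\psi$ span the first cohomology of a punctured disc. Its kernel consists of the classes $dF$ with $F$ parallel on each disc. So $H$ is finite-dimensional.

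On $H$ we define the symmetric form
\begin{equation}\label{Q}
Q(\gamma,\gamma')=\int_\Sigma\ve_{\mu\nu}\,\gamma^\mu\wedge\gamma'^\nu .
\end{equation}
The integrand vanishes on the discs. If $F$ equals a parallel section $f$ on $D_i$ and vanishes on the other discs, Stokes' theorem gives
\begin{equation}\label{Qres}
Q(\gamma,dF)=b_i(\gamma)\wedge f .
\end{equation}
The form $Q$ is nondegenerate. Indeed, if $Q(\gamma,\cdot)=0$, then all $b_i(\gamma)$ vanish by eq.~\eqref{Qres}. Poincar\'e duality then gives $\gamma=dF$ with $F$ compactly supported in $\Sigma\setminus\{p_i\}$. Since $F$ is parallel on the discs, it vanishes there.

Choose representatives $\gamma_I$ of a real basis of $H$, and consider the closed coframes
\begin{equation}\label{family}
e(q)=\omega+q^I\gamma_I,\qquad e(q)\big|_{D_i}=d(w^{m_i})+b_i\psi .
\end{equation}
For small $q$ they define flat metrics outside small neighborhoods of the $p_i$. The locus $b=0$ consists of piecewise flat surfaces with the same angles as $\Sigma$, and on it $Q$ is the Hessian of the area. For $b_i\neq0$ the flat coordinate shifts by $b_i$ around $p_i$, which is a dislocation. We only need Taylor coefficients at $b=0$.

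With $Q^{IJ}$ the inverse of $Q(\gamma_I,\gamma_J)$, we set
\begin{equation}\label{Delta}
\Delta=-\frac{\pi^2}{2}Q^{IJ}\partial_I\partial_J .
\end{equation}
This operator does not depend on the basis. If $E$ is trivial and $n=1$, the periods $A_j,B_j$ of $e$ are coordinates on $H$. By the Riemann bilinear relation $Q$ is the Hessian of $\sum_jA_j\wedge B_j$, so
\begin{equation}\label{Delta1}
\Delta=\sum_{j=1}^g\Delta_j,\qquad
\Delta_j=2\pi^2i\big(\partial_{A_j}\partial_{\bar B_j}-\partial_{B_j}\partial_{\bar A_j}\big).
\end{equation}
If $E$ is trivial and $n=2$, write the primitive of $e$ on $D_i$ as $x_i+w^{m_i}+b_i\arg w/2\pi$. There are two more coordinates, $b=b_1=-b_2$ and $x=x_1-x_2$, the latter measured along a path that avoids the cycles. By eq.~\eqref{Qres} they add the term $b\wedge x$. With $\beta=b/2\pi i$,
\begin{equation}\label{Delta2}
\Delta=\sum_{j=1}^g\Delta_j+\pi\big(\partial_\beta\partial_{\bar x}+\partial_{\bar\beta}\partial_x\big).
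\end{equation}

\subsection{Ward identity at finite coupling}\label{sec2.3}

A \emph{core} of radius $r<R$ at $p_i$ is any prescription for the region $|w|\leq r$ that matches the coframe \eqref{family} at its edge. It may contain a smoothing of the geometry, local operators and smeared stress tensors, and we allow linear combinations. It may depend smoothly on $b_i$, but on nothing else outside the disc. Let $M$ be the complement of the cores. Our first assumption is the following.

\begin{itemize}
\item[(A1)] \emph{Covariance.} The unnormalized amplitude $Z_\lambda[e;V_1,\dots,V_n]$ is a formal power series in $\lambda$ and is linear in each core $V_i$. It is smooth in the coframe on $M$, with functional derivatives given by distributions. It is invariant under the flows of vector fields with compact support in $M$.
\end{itemize}

Only derivatives at closed coframes are used. These are stress tensor correlators in flat space, and any covariant choice of their contact terms is allowed.

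For an $E$-valued one-form $\gamma^\mu=\gamma^\mu_je^j$ with compact support in $M$, let $\cD(\gamma)$ be the derivative along $e\to e+s\gamma$. It defines the stress tensor:
\begin{equation}
\cD(\gamma)Z_\lambda=\int d^2u\;\gamma^\mu_j\,\vev{t^j_\mu},\qquad O_{T\bar T}=-\pi^2\det t .
\end{equation}
Brackets always denote unnormalized amplitudes.

The coframe identifies a compactly supported section $\varphi$ of $E$ with a vector field. When $de=0$, the Lie derivative of $e+s\gamma$ along this vector field is $d\varphi+s(d\iota_\varphi\gamma+\iota_\varphi d\gamma)$. The invariance in (A1), at orders $s^0$ and $s^1$, gives the Ward identities
\begin{equation}\label{WI}
\cD(d\varphi)Z_\lambda=0,\qquad
\cD(d\varphi)\cD(\gamma)Z_\lambda=-\cD(\iota_\varphi d\gamma)Z_\lambda .
\end{equation}

We combine them in a linear functional $\cW$ on compactly supported two-forms on $M\times M$ with values in $E\boxtimes E$. Write $\xi\otimes\xi'$ for $\xi(p)\wedge\xi'(p')$. For one-forms $\gamma,\gamma'$, a section $\varphi$ and a two-form $\alpha$, put
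\begin{equation}\label{W}
\begin{gathered}
\cW(\gamma\otimes\gamma')=\cD(\gamma)\cD(\gamma')Z_\lambda,\\
\cW(\varphi\otimes\alpha)=-\cW(\alpha\otimes\varphi)=\cD(\iota_\varphi\alpha)Z_\lambda ,
\end{gathered}
\end{equation}
and extend by continuity. By eq.~\eqref{WI}, $\cW$ vanishes on $d(\varphi\otimes\gamma)$ and on $d(\gamma\otimes\varphi)$. Sums of products are dense, so
\begin{equation}\label{closed}
\cW\circ d=0 .
\end{equation}

To state the flow we need cutoffs. If $V_i$ has radius $r_i$, choose a collar $U_i=\{r_i<|w|<r_i'\}$ with $r_i'<R$. Let $\rho$ be a smooth function on $M$ which is $0$ near the inner edge of each collar, and $1$ near the outer edge and beyond. Let $\delta(p)>0$ be a smooth splitting distance, constant on each collar and small compared with the distance from the support of $d\rho$ to the edges of that collar. With $s=u(p)-u(p')$, define
\begin{equation}\label{Thom}
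\Upsilon=\bm\ve\,\Upsilon_0,\qquad \bm\ve=\ve^{\mu\nu}f_\mu\otimes f_\nu,\qquad
\Upsilon_0=d\Big[\vartheta\Big(\frac{|s|}{\delta(p)}\Big)\Big]\wedge\frac{d\arg s}{2\pi}.
\end{equation}
Here $f_\mu$ is a local oriented orthonormal parallel frame of $E$. The smooth step $\vartheta$ is $0$ near the origin and $1$ beyond $1$.

The form $\Upsilon_0$ is closed, is supported in a thin tube around the diagonal, and has unit integral over each transverse disc. It is therefore a Thom form of the diagonal \cite{BT}. It vanishes near the diagonal itself, so $\cW$ sees only separated points. For constant $\delta$ we have $\Upsilon_0=k(s)\,ds^1\wedge ds^2$ with $\int k=1$, and
\begin{equation}\label{split}
\begin{aligned}
\mathcal I&\equiv\frac{\pi^2}{2}\cW\big((\rho\otimes\rho)\Upsilon\big)\\
&=-\frac{\pi^2}{2}\int d^2u\,d^2u'\,\rho(u)\rho(u')\,k(u-u')\,
\ve^{\mu\nu}\ve_{jl}\vev{t^j_\mu(u)\,t^l_\nu(u')} .
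\end{aligned}
\end{equation}
This is the integral of Zamolodchikov's point-split operator.

\begin{itemize}
\item[(A2)] \emph{Flow.} For the coframes \eqref{family} and $\lambda$-independent cores,
\begin{equation}\label{A2}
\partial_\lambda Z_\lambda=\mathcal I+\sum_iZ_\lambda(\dots,\mathcal AV_i,\dots).
\end{equation}
Here $\mathcal AV_i$ is a power series in $\lambda$ of cores of radius $r'_i$, determined by $V_i$ and the cutoffs in $U_i$.
\end{itemize}

Assumption (A2) says that eq.~\eqref{flow0} holds in the flat region. The term $\mathcal AV_i$ contains the part of the integral removed by $\rho$, together with whatever prescription is used at the cone point or operator. We never need its form. No limit $\delta\to0$ is required either. A change of $\delta$ changes $\Upsilon$ by the differential of a form supported in the tube, so by eq.~\eqref{closed} it changes $\mathcal I$ only by terms in the collars.

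The following identity is proved in Appendix~\ref{appA}.

\begin{lemma}
Assumption {\rm(A1)} implies
\begin{equation}\label{bilinear}
\mathcal I=\Delta Z_\lambda+\sum_iZ_\lambda(\dots,\mathcal CV_i,\dots).
\end{equation}
Here $\mathcal CV_i$ is a core of radius $r_i'$ determined by $V_i$, $m_i$ and the cutoffs in $U_i$. It does not depend on the genus, the other moduli or the other insertions.
\end{lemma}

\section{Partition function}\label{sec3}

In this section we integrate the flow, specify its CFT initial value, and then work out genus two. The main result is eq.~\eqref{solution}.

\subsection{Solution of the flow}\label{sec3.1}

\begin{theorem}
Assume {\rm(A1)} and {\rm(A2)}. Every core $V$ has a renormalization $V(\lambda)=V+\sum_{k\geq1}\lambda^kV^{(k)}$, independent of the surface and of the other insertions, such that to all orders in $\lambda$
\begin{equation}\label{solution}
Z_\lambda\big[e(q);V_1(\lambda),\dots,V_n(\lambda)\big]=e^{\lambda\Delta}Z_0\big[e(q);V_1,\dots,V_n\big].
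\end{equation}
The counterterms $V^{(k)}$ can be placed inside any disc larger than the core $V$.
\end{theorem}

\begin{proof}
Put $\mathcal K=\mathcal A+\mathcal C$. Eqs.~\eqref{A2} and \eqref{bilinear} give, for $\lambda$-independent cores,
\begin{equation}\label{defect}
(\partial_\lambda-\Delta)Z_\lambda(V_1,\dots,V_n)=\sum_iZ_\lambda(\dots,\mathcal KV_i,\dots).
\end{equation}
The collar and the cutoffs may be chosen separately at each point.

For a core $V=V^{(0)}$ of radius $r^{(0)}$, choose radii $r^{(0)}<r^{(1)}<\cdots$ inside the given disc. Let $\mathcal K_k$ be the operation $\mathcal K$ for the collar $r^{(k)}<|w|<r^{(k+1)}$. Define recursively
\begin{equation}\label{recursion}
V^{(k+1)}=-\frac1{k+1}\,[\lambda^k]\sum_{j=0}^k\lambda^j\,\mathcal K_jV^{(j)},
\end{equation}
where $[\lambda^k]$ extracts a coefficient. By induction $V^{(k)}$ is a core of radius $r^{(k)}$, so each step is defined. The recursion says that
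\begin{equation}\label{cancel}
\partial_\lambda V(\lambda)+\sum_j\lambda^j\mathcal K_jV^{(j)}=0 .
\end{equation}

Now expand the left side of eq.~\eqref{solution} by multilinearity. To the term with cores $V_1^{(k_1)},\dots,V_n^{(k_n)}$ apply eq.~\eqref{defect}, using collar number $k_i$ at $p_i$. After resumming, $(d/d\lambda-\Delta)$ of the left side is a sum of $n$ amplitudes. In the $i$-th one, the core at $p_i$ is the left side of eq.~\eqref{cancel}, so it vanishes. Hence both sides of eq.~\eqref{solution} solve $dZ/d\lambda=\Delta Z$. They agree at $\lambda=0$, and the equation fixes all higher coefficients.
\end{proof}

The theorem also describes every other local renormalization scheme. Since $V(\lambda)=V+O(\lambda)$, any power series of cores can be written, order by order, as $\sum_k\lambda^kW_k(\lambda)$. Its amplitudes are given by eq.~\eqref{solution} with $\sum_k\lambda^kW_k$ on the right. Thus a change of scheme only changes the local insertions in the CFT amplitude.

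\subsection{The CFT initial value}\label{sec3.2}

For a CFT there is a natural core for each state $v$. Fix a length $\ell$ and put $\beta_i=b_i/2\pi i$. Inside the core, continue the coframe as
\begin{equation}\label{confcore}
d(w^{m_i})+b_i\psi+d\Big[\chi\,\frac{\beta_i}{m_i}\log\frac{|w|^{m_i}}{\ell}\Big],
\end{equation}
where $\chi(|w|)$ is $0$ at the edge and $1$ further in. Where $\chi=1$ this coframe is holomorphic, and its primitive is
\begin{equation}\label{normal}
u=x_i+w^{m_i}+\frac{\beta_i}{m_i}\log\frac{w^{m_i}}{\ell}.
\end{equation}
Inside a still smaller radius $r$, replace the metric by a smooth one conformal to $|dw|^2$. Finally insert $v$ at $w=0$, normalized in the coordinate $w$.

We choose the smoothing covariantly under rotations and rescalings of $w$. The Weyl anomaly is local, so $r\partial_r\log Z_0$ is then a universal power series in $\beta_i/r^{m_i}$ and its conjugate. We integrate this series term by term and divide out the resulting factor. We call the outcome the \emph{conformal core} of $v$. Its amplitudes do not depend on $r$, nor on $\chi$ by eq.~\eqref{WI}. The core and all its counterterms can therefore be made arbitrarily small without changing eq.~\eqref{solution}.

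With these cores, $Z_0(q)$ is a CFT correlator on a compact Riemann surface. When $E$ is trivial, $du$ is a meromorphic differential with residues $\beta_i$, as in light-cone string diagrams \cite{Mandelstam}. Setting $b=0$ in eq.~\eqref{solution} gives eq.~\eqref{main}. The partition function is the case where only the cone points are marked and each carries the vacuum. Since $\Delta$ needs no choice of homology basis, each order is as modular invariant as $Z_0$.

The simplest example is a holomorphic differential with a single zero, of order $2g-2$. No dislocation is needed, and for every $g\geq2$
\begin{equation}\label{minimal}
Z_\lambda=\exp\Big[2\pi^2i\lambda\sum_{j=1}^g\big(\partial_{A_j}\partial_{\bar B_j}-\partial_{B_j}\partial_{\bar A_j}\big)\Big]Z_0(A,B).
\end{equation}

\subsection{Genus two}\label{sec3.3}

\paragraph{Polygonal neck.}
For $N\geq3$ the surface \eqref{polygon} has no integer points. Then $H$ has complex dimension $N+2$, with coordinates $A_a,B_a,a_j$. A polygon with edges $\sum_jc_je^{2\pi ijk/N}$ has signed area $\frac N4\sum_j|c_j|^2\cot\frac{\pi j}{N}$. The second hole is traversed clockwise, so the area of the surface is $\sum_aA_a\wedge B_a-\sum_js_j|a_j|^2$, where
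\begin{equation}
s_j=\frac{\pi^2}{N}\Big[\cot\frac{\pi(1+j)}{N}+\cot\frac{\pi(1-j)}{N}\Big].
\end{equation}
Inverting the Hessian gives
\begin{equation}\label{Zpolygon}
Z_\lambda=\exp\Big[\lambda\Big(\Delta_1+\Delta_2+\sum_{j\neq\pm1}\frac{\pi^2}{s_j}\,\partial_{a_j}\partial_{\bar a_j}\Big)\Big]Z_0 .
\end{equation}
This holds to all orders in $\lambda$, and the neck need not be small.

\paragraph{Slit.}
For $N=2$ there are two integer points, and $\Delta$ is given by eq.~\eqref{Delta2}, with $x$ the slit vector. Here $Z_0$ can be written in terms of torus data. Define $y$, $\eta$ and $\epsilon$ as power series in $\beta$ by
\begin{equation}\label{slitpar}
x=y(1+2\eta-\eta^2)-\beta\log\frac y\ell,\qquad \eta=\frac{\beta}{2y},\qquad
\sqrt\epsilon=\frac{y(1+\eta)^2}{4}.
\end{equation}
In Appendix~\ref{appC} we show that the dislocated surface is obtained by the sewing $\zeta_1\zeta_2=\epsilon$, where the flat coordinate on each torus is
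\begin{equation}\label{slitmap}
u=\zeta+\frac\epsilon\zeta+\beta\log\frac{\zeta-\sqrt\epsilon}{\zeta+\sqrt\epsilon}
\equiv\exp\Big(\sum_{k\geq2}c_k\,\zeta^{1-k}\partial_\zeta\Big)\zeta .
\end{equation}
The second expression defines the $c_k$ by expansion at large $\zeta$. For example, $c_2=\epsilon-2\beta\sqrt\epsilon$.

Assume that the CFT is unitary, with discrete spectrum and a unique vacuum. In the $\zeta$ coordinates the neck prepares the usual state $\sum_v\epsilon^{h_v}\bar\epsilon^{\bar h_v}\,v\otimes v^\vee$, where $v$ and $v^\vee$ run over dual bases. The change to the flat coordinate acts on each factor by $\mathcal U=\exp\sum_k(c_kL_{-k}+\bar c_k\bar L_{-k})$, up to an overall anomaly factor. Since $\mathcal U-1$ raises the weight, that factor is the vacuum component of the state. It is the amplitude $|\mathcal N|^2$ of two planes joined by the neck, which Appendix~\ref{appC} evaluates:
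\begin{equation}\label{neck}
\mathcal N=y^{-c/8}\,e^{c\eta/24}\,(1+\eta)^{-c/4}(1-\eta)^{-c/12}.
\end{equation}
The three terms of $\Delta$ commute. We obtain the deformed sewing formula
\begin{equation}\label{sewing}
\begin{aligned}
Z_\lambda=e^{\pi\lambda(\partial_\beta\partial_{\bar x}+\partial_{\bar\beta}\partial_x)}
\Big[|\mathcal N|^2\sum_v\epsilon^{h_v}\bar\epsilon^{\bar h_v}
\big(e^{\lambda\Delta_1}\vev{\mathcal Uv}_1\big)\big(e^{\lambda\Delta_2}\vev{\mathcal Uv^\vee}_2\big)\Big]\Big|_{\beta=0},
\end{aligned}
\end{equation}
where $\vev{\cdot}_a$ is a CFT one-point function on the torus $a$. It holds to all orders in $\lambda$, in the range of $x$ where the CFT sewing sum converges.

The torus factors are explicit. The one-point function of a state of weights $(h,\bar h)$ is $A^{-h}\bar A^{-\bar h}$ times a function of $\tau$ and $\bar\tau$. At $A=2\pi i$, the operator $\Delta_a$ therefore acts on it as
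\begin{equation}\label{torusop}
\mathfrak D_{h,\bar h}=\mathrm{Im}\,\tau\,\partial_\tau\partial_{\bar\tau}+\frac i2\big(\bar h\,\partial_\tau-h\,\partial_{\bar\tau}\big)
\end{equation}
and raises both weights by one. Thus $\Delta_a^k$ acts as $\mathfrak D_{h+k-1,\bar h+k-1}\cdots\mathfrak D_{h,\bar h}$.

\paragraph{Circular neck.}
For the geometry of \cite{HL} we can give the first order exactly in $\epsilon$. Normalize the CFT partition function as there, $Z=\sum_v\epsilon^{h_v}\bar\epsilon^{\bar h_v}\vev v_1\vev{v^\vee}_2$. Let $\vev{L_k\bar L_k}$ be the same sum with $\vev v_1$ replaced by $\vev{L_k\bar L_kv}_1$. Near the seam,
\begin{equation}
T(z_1)=\sum_kL_kz_1^{-k-2},\qquad T(z_2)=\sum_k\epsilon^{-k}L_kz_2^{k-2}.
\end{equation}
The insertions of $L_{\pm1}$ vanish by Cauchy's theorem on the two tori. Apply eq.~\eqref{first} of Appendix~\ref{appB} to each torus, with $r=\sqrt{|\epsilon|}$. The two boundary terms multiply $\vev{L_k\bar L_k}$ by $\pi|\epsilon|^{-k-1}/(1\pm k)$. Hence
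\begin{equation}\label{circle}
\begin{aligned}
\delta_\lambda Z={}&\sum_{a=1}^2\Big[\mathrm{Im}\,\tau_a\,\partial_{\tau_a}\partial_{\bar\tau_a}
+\frac i2\big(\bar\epsilon\,\partial_{\bar\epsilon}\partial_{\tau_a}-\epsilon\,\partial_\epsilon\partial_{\bar\tau_a}\big)\Big]Z\\
&+2\pi\sum_{k\neq\pm1}\frac{\vev{L_k\bar L_k}}{(1-k^2)\,|\epsilon|^{k+1}} .
\end{aligned}
\end{equation}
The term $k=0$ is $2\pi|\epsilon|\partial_\epsilon\partial_{\bar\epsilon}Z$. The terms $k=\mp2$ begin with $-\frac{|\epsilon|}{6\pi}\partial_{\tau_a}\partial_{\bar\tau_a}Z$ for $a=1,2$. These reproduce the $O(|\epsilon|)$ partition function of \cite{HL}, except for the sign of the mixed $\tau$--$\epsilon$ derivatives. Our sign is the one implied by the integral $\int d^2z\,P_2=-\pi+O(|\epsilon|)$ in their appendix.

As $N\to\infty$ we have $s_j\to2\pi/(1-j^2)$, and the $j=0$ term in eq.~\eqref{Zpolygon} tends to the same operator $2\pi|\epsilon|\partial_\epsilon\partial_{\bar\epsilon}$. We do not claim that the amplitudes converge in this limit, since curvature along a line needs its own counterterms. For the circular neck itself our result is first order in $\lambda$.

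\section{Correlation functions}\label{sec4}

Operator insertions are marked points with $m_i=1$, so eq.~\eqref{main} already covers them. In this section we make it explicit in some cases and compare it with known results.

\subsection{One-point function of primary field}\label{sec4.1}

On a torus, eq.~\eqref{main} reads $\vev v_\lambda=e^{\lambda\Delta_1}\vev v_0$. This is the equation proposed in \cite{Cardy22}.

At genus $g\geq2$, take the surface of eq.~\eqref{minimal} and insert $v$ at flat position $x$ relative to the cone point. By eq.~\eqref{Delta2},
\begin{equation}\label{onepoint}
\vev{v(x)}_\lambda=e^{\lambda\sum_j\Delta_j}\sum_{k,l\geq0}\frac{(\pi\lambda)^{k+l}}{k!\,l!}\,
\partial_{\bar x}^k\partial_x^l\,\partial_\beta^k\partial_{\bar\beta}^l\,Z_0(A,B,x,\beta)\Big|_{\beta=0}.
\end{equation}
The sum is a Taylor series that sets $\beta=\pi\lambda\partial_{\bar x}$. An operator thus carries a dislocation proportional to its momentum. The normalized expectation value is eq.~\eqref{onepoint} divided by eq.~\eqref{minimal}.

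\subsection{Higher-point function of primary field}\label{sec4.2}

For any number of insertions, the coefficient of $\lambda^k$ is $\Delta^kZ_0/k!$ at $b=0$. Appendix~\ref{appB} checks the case $k=1$ on a general surface, using only the CFT. It shows that $\Delta Z_0$ is the integral of $\vev{T\bar T}$ outside discs of flat radius $\ell$, with powers of the radius dropped.

The dependence on $\ell$ can be found at all orders. By eq.~\eqref{normal}, a change of $\ell$ is equivalent to a shift of the $x_i$:
\begin{equation}
\ell\partial_\ell Z_0=-\sum_{m_i\in\mathbb Z}\frac1{m_i}\big(\beta_i\partial_{x_i}+\bar\beta_i\partial_{\bar x_i}\big)Z_0 .
\end{equation}
Eq.~\eqref{Qres} gives $[\Delta,\beta_i]=\pi\partial_{\bar x_i}$, so $e^{\lambda\Delta}\beta_i=(\beta_i+\pi\lambda\partial_{\bar x_i})e^{\lambda\Delta}$. At $b=0$ we find
\begin{equation}\label{CS}
\ell\partial_\ell Z_\lambda=-2\pi\lambda\sum_{m_i\in\mathbb Z}\frac1{m_i}\,\partial_{x_i}\partial_{\bar x_i}Z_\lambda .
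\end{equation}
This extends the renormalization group equation of \cite{Cardy19} from the plane to every genus. A cone point of angle $2\pi m$ with integer $m$ contributes with weight $1/m$, and the other cone points do not contribute. In particular, eqs.~\eqref{minimal} and \eqref{Zpolygon} do not involve $\ell$ at any order.

For our remaining checks we use the plane, regarded as a large torus. For two primaries of weights $(h,\bar h)$, Appendix~\ref{appC} gives
\begin{equation}\label{plane}
G_\lambda(x,\beta)=e^{\pi\lambda(\partial_\beta\partial_{\bar x}+\partial_{\bar\beta}\partial_x)}\,\mathcal F_{h,c}(x,\beta)\,\mathcal F_{\bar h,c}(\bar x,\bar\beta),
\end{equation}
where now
\begin{equation}\label{F}
\begin{gathered}
\mathcal F_{h,c}=y^{-2h}e^{-2h\eta}\Big[\frac{e^{2\eta}}{(1+\eta)^3(1-\eta)}\Big]^{c/24},\\
x=y(1+2\eta-\eta^2)-2\beta\log\frac y\ell,\qquad\eta=\frac\beta y .
\end{gathered}
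\end{equation}
To first order, $\mathcal F_{h,c}=[1+\beta(2\log\frac x\ell-1)\partial_x]x^{-2h}$. Hence
\begin{equation}
G_\lambda(x,0)=\Big[1+2\pi\lambda\Big(\log\frac{|x|^2}{\ell^2}-1\Big)\partial_x\partial_{\bar x}\Big]G_0+O(\lambda^2).
\end{equation}
This is the result of \cite{KLM,Cardy19}, up to the conventions for $\lambda$ and the cutoff.

\subsection{Correlation functions of stress tensor}\label{sec4.3}

Vacuum cores give two checks beyond first order. Both use
\begin{equation}\label{F0}
\mathcal F_{0,c}=1+\frac{c\beta^2}{12x^2}+O(\beta^3).
\end{equation}

\paragraph{Order $\lambda^2$.}
A derivative $\partial_\beta$ inserts the line integral, between the two points, of the conserved current whose $du$ component is $T$. It also inserts local operators at the endpoints. An endpoint operator multiplying $\lambda^k\beta^j$ is a vacuum descendant of weights $(k+j,k)$. For $j\leq2$ and $k\leq2$, such operators either do not exist or have vanishing correlators through order $\lambda^2$. Differentiating with respect to both endpoints therefore gives, to this order, $\vev{T(x)T(0)}_\lambda=\frac12\partial_x^2\partial_\beta^2G_\lambda|_{\beta=0}$. From eqs.~\eqref{plane} and \eqref{F0},
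\begin{equation}
\vev{T(x)T(0)}_\lambda=\frac12\partial_x^2\Big[\frac{c}{6x^2}+\frac{\pi^2\lambda^2c^2}{12x^4\bar x^2}\Big]+\cdots
=\frac{c}{2x^4}+\frac{5\pi^2\lambda^2c^2}{6\,x^6\bar x^2}+\cdots .
\end{equation}
This agrees with eq.~(4.9) of \cite{KLM}, which was obtained from the trace relation.

\paragraph{Order $\lambda^4$.}
This check tests the statement that the counterterms do not depend on the surface. The torus partition function with no marked point obeys eq.~(3.30) of \cite{Cardy18}. For a deformed CFT, in our normalization, that equation is
\begin{equation}
\partial_\lambda Z=\Delta_1Z-\frac{2\pi^2\lambda}{A\wedge B}\,\partial_\lambda Z .
\end{equation}
It follows that $e^{\lambda\Delta_1}Z_0-Z=\pi^2\lambda^2\vev{T\bar T}+O(\lambda^3)$. The renormalized vacuum core at a regular point is therefore $1+\pi^2\lambda^2T\bar T+\cdots$. If it is the same operator on the plane, its two-point function must be $1+\pi^4\lambda^4c^2/(4|x|^8)+\cdots$. Eq.~\eqref{plane} gives exactly this:
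\begin{equation}
G_\lambda(x,0)=1+\frac{(\pi\lambda)^4}{2!\,2!}\Big|\partial_x^2\frac{c}{6x^2}\Big|^2+\cdots
=1+\frac{\pi^4\lambda^4c^2}{4|x|^8}+\cdots .
\end{equation}

\section{Conclusions and perspectives}

Under assumptions (A1) and (A2), the $T\bar T$ flow on a closed piecewise flat surface reduces to a finite-dimensional diffusion equation. Its solution \eqref{main} expresses every order of the partition function and of the correlation functions through finitely many derivatives of one CFT amplitude. At genus two it gives eqs.~\eqref{Zpolygon} and \eqref{sewing}, so a sewing construction survives beyond first order. Replica surfaces over a torus are piecewise flat, and the formula also applies to their partition functions for any number of intervals. Conformal invariance was used only to evaluate $Z_0$, so the theorem holds for other seed theories as well.

Two questions remain open. We have not summed the series in $\lambda$. Since $Q$ is in general indefinite, a heat kernel representation would need a choice of contour, as it does on the torus \cite{Cardy18,DGH}. We have also not taken the limit of many small deficit angles. That limit would be needed for the circular neck beyond first order, and for a comparison with the proposals \cite{Tolley,MSS} for smooth metrics.

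\appendix

\section{Proof of the bilinear identity}\label{appA}

We work at an arbitrary point of the family \eqref{family} and write $Z=Z_\lambda$. The idea is to represent $\Delta$ by a two-form $\Xi$ on $M\times M$ and to compare $\Xi$ with $(\rho\otimes\rho)\Upsilon$ in cohomology.

We use Poincar\'e duality and the K\"unneth formula for compactly supported cohomology with flat coefficients. We also use the Thom property \cite{BT}: if $\xi$ is a closed two-form on the tube, compactly supported along the diagonal, then
\begin{equation}\label{Thomprop}
\int\Upsilon_0\wedge\xi=\int_{\rm diagonal}\xi .
\end{equation}

\subsection{A kernel for $\Delta$}

Let $\phi_i=1-\rho$ on $D_i$ and $\phi_i=0$ elsewhere. Choose a second cutoff $\sigma$, equal to $0$ near the inner edges of the collars and to $1$ near the support of $\rho$. The two-form $\alpha_i=d\sigma\wedge\psi$ on $U_i$ has unit integral, and its support is disjoint from that of $\rho$.

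In this subsection $i$ runs over the integer points. At each of them fix an oriented orthonormal parallel frame $f_\mu$ on $D_i$, and put $\tilde f^\mu=\ve^{\mu\nu}f_\nu$. By eq.~\eqref{Qres} and the nondegeneracy of $Q$,
\begin{equation}\label{dual}
Q^{IJ}b_i^\mu(\gamma_I)\,\gamma_J=dF_i^\mu ,
\end{equation}
where $F_i^\mu$ equals $\tilde f^\mu$ on $D_i$ and vanishes on the other discs. The section $h_i^\mu=F_i^\mu-\phi_i\tilde f^\mu$ is supported in the support of $\rho$. Define
\begin{equation}\label{Xi}
\Xi=-Q^{IJ}\,\sigma\gamma_I\otimes\sigma\gamma_J+\sum_i\big(\alpha_if_\mu\otimes h_i^\mu-h_i^\mu\otimes\alpha_if_\mu\big).
\end{equation}
We have $d(\sigma\gamma_I)=\sum_ib_i^\mu(\gamma_I)\alpha_if_\mu$. By eq.~\eqref{dual}, the differential of the first term of $\Xi$ is $-\sum_i(\alpha_if_\mu\otimes dF_i^\mu-dF_i^\mu\otimes\alpha_if_\mu)$. The second term replaces $dF_i^\mu$ by $\tilde f^\mu d\phi_i$ in this expression. Therefore
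\begin{equation}\label{dXi}
d\Xi=-\sum_i\bm\ve\,\big(\alpha_i\otimes d\phi_i+d\phi_i\otimes\alpha_i\big).
\end{equation}

Next we split each derivative into a bulk part and a local part,
\begin{equation}
\partial_I=\cD(\sigma\gamma_I)+\sum_ib_i^\mu(\gamma_I)\nabla_{i,\mu}.
\end{equation}
Here $\nabla_{i,\mu}$ differentiates $V_i$ and the term $(1-\sigma)b_i\psi$ of the coframe with respect to $b_i^\mu$. It produces a core that does not meet the support of $\rho$. Hence $\cD(dh_i^\mu)\nabla_{i,\mu}Z=0$ by eq.~\eqref{WI}. The terms with two $\nabla$'s drop out of $\Delta$, since their coefficient is $b_j^\nu(dF_i^\mu)=0$. Also, $\cW$ vanishes on the second term of eq.~\eqref{Xi}, because $\alpha_i$ and $h_i^\mu$ have disjoint supports. We conclude that
\begin{equation}\label{DeltaXi}
\Delta Z=\frac{\pi^2}{2}\cW(\Xi)-\pi^2\sum_i\cD(\tilde f^\mu d\phi_i)\nabla_{i,\mu}Z .
\end{equation}

\subsection{The local terms}

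By eq.~\eqref{dXi} and the choice of $\delta$,
\begin{equation}
d\big[(\rho\otimes\rho)\Upsilon-\Xi\big]=\sum_{i=1}^n\Lambda_i .
\end{equation}
Each $\Lambda_i$ is a closed three-form with compact support in $U_i\times U_i$, built from the data in that collar. We claim that $\Lambda_i=d\kappa_i$, with $\kappa_i$ compactly supported in $U_i\times U_i$.

At a non-integer point, $E$ has nontrivial holonomy around the annulus $U_i$. Then $H_c^*(U_i,E)=0$, and the claim follows from the K\"unneth formula.

At an integer point, $\Lambda_i$ is $\bm\ve$ times the scalar form
\begin{equation}
d(\rho\otimes\rho)\wedge\Upsilon_0-d\rho\otimes\alpha_i-\alpha_i\otimes d\rho .
\end{equation}
By Poincar\'e duality it suffices to pair this form with $\psi(p)$ and $\psi(p')$, which span $H^1(U_i\times U_i)$. In either pairing the first term gives $\int d(\rho^2)\wedge\psi=1$, by eq.~\eqref{Thomprop}. One of the other two terms gives $-\int d\rho\wedge\psi\int\alpha_i=-1$, and the remaining one vanishes by degree. This proves the claim, with $\kappa_i$ equal to $\bm\ve$ times a scalar form.

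In both cases we construct $\kappa_i$ with a fixed linear homotopy operator on $U_i\times U_i$. It then depends only on $m_i$, on the cutoffs in $U_i$, and smoothly on $b_i$.

\subsection{The global term}

The form
\begin{equation}
X=(\rho\otimes\rho)\Upsilon-\Xi-\sum_i\kappa_i
\end{equation}
is closed and has compact support in $M\times M$. Since $M$ is connected and noncompact, $H_c^0(M,E)=0$. The K\"unneth formula gives
\begin{equation}
X=C^{KL}\,\xi_K\otimes\xi_L+dY ,
\end{equation}
where the $\xi_K$ represent a basis of $H_c^1(M,E)$ and $Y$ has compact support. We show that $C^{KL}$ is antisymmetric.

Let $\gamma$ represent an element of $H$. Pair $X$ with $\gamma\otimes\gamma$, by taking the wedge product, contracting each copy of $E$ with $\ve_{\mu\nu}$, and integrating. In this pairing $\xi\otimes\xi'$ gives $-Q(\xi,\gamma)Q(\xi',\gamma)$. There are three contributions.
\begin{itemize}
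\item The $\kappa_i$ give zero. At a non-integer point $\gamma$ vanishes on $D_i$. At an integer point the contraction with $\bm\ve$ gives $b_i(\gamma)\wedge b_i(\gamma)=0$.
\item For the same reason we may drop the factor $\rho\otimes\rho$ in the first term. By eq.~\eqref{Thomprop} this term gives $\int\Upsilon_0\wedge\ve_{\mu\nu}\gamma^\mu(p)\wedge\gamma^\nu(p')=Q(\gamma,\gamma)$.
\item The second term of $\Xi$ gives zero by degree. The first gives
\[
Q^{IJ}Q(\gamma_I,\gamma)Q(\gamma_J,\gamma)=Q(\gamma,\gamma).
\]
\end{itemize}
The last two contributions cancel in $X$. Hence $C^{KL}Q(\xi_K,\gamma)Q(\xi_L,\gamma)=0$ for all $\gamma$. The space $H$ maps onto $H^1(M,E)$, so by Poincar\'e duality the numbers $Q(\xi_K,\gamma)$ take arbitrary values. Thus $C^{KL}$ is antisymmetric.

On the other hand, $\cW(\xi_K\otimes\xi_L)$ is a second derivative and so is symmetric. Together with eq.~\eqref{closed}, this gives $\cW(X)=0$. Using eq.~\eqref{DeltaXi} we arrive at
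\begin{equation}
\mathcal I=\Delta Z+\sum_i\Big[\frac{\pi^2}{2}\cW(\kappa_i)+\pi^2\,\cD(\tilde f^\mu d\phi_i)\nabla_{i,\mu}Z\Big],
\end{equation}
where the last term is present only at integer points. The $i$-th bracket is an operation inside $|w|<r_i'$, built from local data. It defines the core $\mathcal CV_i$, and eq.~\eqref{bilinear} follows. \qed

\section{The first-order integral}\label{appB}

Here $\lambda=0$, $b=0$ and the cores are conformal. Put $\theta=T\,du$. The response of the CFT to a change $\gamma$ of the coframe is $\frac1{2\pi i}\int\vev\theta\wedge\gamma$ plus its antiholomorphic counterpart.

On $D_i$ expand $\theta=\sum_k\theta_kw^{k-1}dw$, with $k\in\mathbb Z-m_i$, and write $L=\log(|w|/\ell^{1/m_i})$. Let $\Phi$ be a smooth section on $\Sigma\setminus\{p_i\}$ which on each disc equals
\begin{equation}
\Phi=\theta_0L+\sum_{k\neq0}\frac{\theta_k}{k}w^k .
\end{equation}
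Then $\theta'=\theta-d\Phi$ equals $2\pi i\theta_0\psi$ on the discs, so $\bar\theta'$ represents an element of $H$.

By eq.~\eqref{confcore}, a variation $\gamma\in H$ is continued into the cores as $\tilde\gamma=\gamma+d(\chi\beta_iL)$. Near $p_i$ this is $\beta_i\,dw/w$, so $\theta\wedge\tilde\gamma=0$ there. The smoothing contributes no anomaly linear in $\beta_i$, by rotation invariance. The difference $\int\theta\wedge\tilde\gamma-\int\theta'\wedge\gamma$ consists of two boundary terms $\pm2\pi i\beta_i\theta_0L$ at each point, which cancel. Therefore
\begin{equation}
\partial_IZ_0=\frac1\pi\vev{Q(\bar\theta',\gamma_I)} .
\end{equation}
Each term of $\Delta$ has one holomorphic and one antiholomorphic derivative. The two chiral Ward identities act independently, so
\begin{equation}
\Delta Z_0=-\frac12\vev{Q(\bar\theta',\bar\theta')}=\frac i2\int\vev{\theta'\wedge\bar\theta'} .
\end{equation}

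On the complement of the discs $|w|<r$, Stokes' theorem gives
\begin{equation}
\int\theta\wedge\bar\theta=\int\theta'\wedge\bar\theta'-\sum_i\oint_{|w|=r}\big(\Phi\bar\theta'-\bar\Phi\theta'+\Phi\,d\bar\Phi\big).
\end{equation}
We have $T\bar T\,d^2u=\frac i2\theta\wedge\bar\theta$. Doing the angular integrals,
\begin{equation}\label{first}
\begin{aligned}
\int_{|w|>r}d^2u\,\vev{T\bar T}=\Delta Z_0-\sum_i\Big[\frac{2\pi}{m_i}\vev{\theta_0\bar\theta_0}\log\frac{r^{m_i}}{\ell}
+\pi\sum_{k\neq0}\frac{r^{2k}}{k}\vev{\theta_k\bar\theta_k}\Big].
\end{aligned}
\end{equation}
The mode $\theta_0$ exists only at integer points, where it acts as $\partial_{x_i}$. The logarithm therefore agrees with eq.~\eqref{CS}.

\section{Details of the two-point and neck amplitudes}\label{appC}

\subsection{Two dislocations in the plane}

Put the poles of $du$ at $z=\pm s/2$ in the uniformizing coordinate. Then
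\begin{equation}\label{planemap}
u=z+\beta\log\frac{z-s/2}{z+s/2},\qquad u'=\frac{P+\beta s}{P},\qquad P=z^2-\frac{s^2}{4}.
\end{equation}
Write $s=y(1+\eta)^2$ and $\beta=y\eta$. The zeros of $u'$ are at $z=\pm D/2$, where $D=\sqrt{s^2-4\beta s}=y(1-\eta^2)$. At $z=D/2$ we have $u=D/2+\beta\log(-\eta)$.

In the coordinate \eqref{normal} this zero is at $w=-\beta$. By the symmetry $z\to-z$ we may take $x_1=x/2$, so the same value of $u$ is $x/2-\beta+\beta\log(-\beta/\ell)$. Equating the two values gives the relation between $x$ and $y$ in eq.~\eqref{F}. At fixed $\beta$ it implies $dx/dy=(1-\eta)^2$. Other branches of the logarithms shift $x$ by real multiples of $b$, which leaves $\Delta$ unchanged.

The CFT Ward identity is $\partial_x\log\mathcal F=\frac1{2\pi i}\oint T(u)\,du$, with $T$ the normalized expectation value. The contour encloses $z=s/2$ and $z=D/2$, and
\begin{equation}\label{Tplane}
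T(u)\,du=\Big[\frac{hs^2}{P^2}-\frac c{12}\{u,z\}\Big]\frac{dz}{u'} .
\end{equation}
Up to a total derivative, $\{u,z\}/u'$ equals $u''^2/2u'^3$, and
\begin{equation}
\frac{u''^2}{u'^3}=\frac{\beta^2s^2(4P+s^2)}{P(P+\beta s)^3}.
\end{equation}
All the integrals follow by partial fractions from $\frac1{2\pi i}\oint dz/(P+k)=(s^2-4k)^{-1/2}$ and its derivatives in $k$:
\begin{align}
\frac1{2\pi i}\oint\frac{s^2\,dz}{P^2u'}&=\frac{D-s}{\beta D}=-\frac{2}{y(1-\eta)},\\
\frac1{2\pi i}\oint\frac{u''^2}{u'^3}\,dz&=\frac{2s^2-6\beta s}{D^3}+\frac{D-s}{\beta D}=\frac{2\eta^2(2-\eta)}{y(1+\eta)(1-\eta)^3}.
\end{align}
Hence
\begin{equation}
y\,\partial_y\log\mathcal F=-2h(1-\eta)-\frac c{12}\,\frac{\eta^2(2-\eta)}{1-\eta^2},
\end{equation}
which integrates to eq.~\eqref{F}. The constant of integration is a power series in $\beta$ and $\bar\beta$. The conformal cores contain no scale other than $\ell$, and $\ell$ only shifts $x$. So this series is a constant, fixed by the normalization at $\beta=0$.

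\subsection{The slit neck}

Replace $\beta$ by $\beta/2$ in eq.~\eqref{planemap}, and pass to the double cover branched at $z=\pm s/2$. Near a branch point the old local coordinate becomes $w^2$. The flat coordinate then has the form \eqref{normal} with $m_i=2$ and residue $\pm\beta$. So the cover is the dislocated slit neck.

The cover is uniformized by $z=\zeta+\epsilon/\zeta$ with $\sqrt\epsilon=s/4$, and its sheets are exchanged by $\zeta\to\epsilon/\zeta$. Since $z\mp s/2=(\zeta\mp\sqrt\epsilon)^2/\zeta$, we obtain eqs.~\eqref{slitpar} and \eqref{slitmap}.

In the vacuum of the $\zeta$ sphere, $T(z)=\frac c{12}\{\zeta,z\}=\frac c{32}s^2/P^2$. This is eq.~\eqref{Tplane} with $h=c/32$. A contour around a cone point covers the previous contour twice, which doubles both terms. Therefore
\begin{equation}
\mathcal N(x,\beta)=\mathcal F_{c/16,\,2c}(x,\beta/2),
\end{equation}
which is eq.~\eqref{neck}.

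\end{document}
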